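\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lsw}{\ell_{SW}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\side}{side}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1$^\circ$. #2}}

\title[Sliced Wasserstein distance and length]{The optimal dimension-free exponent in the comparison of sliced Wasserstein distance and length}
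\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sliced Wasserstein distance $SW$ is not a length metric. The cost of deforming one probability measure into another is given by the larger intrinsic metric $\lsw$ of Park and Slep\v{c}ev. For general measures on a ball of $\R^d$, the available bounds on $\lsw$ in terms of $SW$ have exponents that tend to zero as $d$ grows. We prove that $\lsw\le C_d\,SW^{3/5}$ for all probability measures on the unit ball, in every dimension. No larger exponent has this property: the best exponent in dimension $d$ is $3/5+\Theta(1/d)$. The upper bound rests on a Harnack-type estimate for dual Radon transforms of nonnegative functions, proved with tools from real algebraic geometry. We also answer a question of Park and Slep\v{c}ev. In every dimension $d\ge2$ there are two measures on a ball such that every geodesic between them leaves the ball.
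\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $B_R$, $\P(B_R)$ -- the closed centered ball of radius $R$ in $\R^d$, $d\ge 2$, and the probability measures on it
\item[] $d\theta$, $\iint$ -- the uniform probability measure on $\S^{d-1}$, and the integral over $\S^{d-1}\times\R$ against $d\theta\,dr$; we identify $(\theta,r)$ with the hyperplane $\{x\cdot\theta=r\}$
\item[] $\hat\mu^\theta$, $\hat\mu(\theta,r)$ -- the image of $\mu$ under $x\mapsto x\cdot\theta$, and the density of its absolutely continuous part
\item[] $F_\sigma(\theta,r)=\sigma(\{x\cdot\theta\le r\})$ -- the flux of a signed measure $\sigma$ of total mass zero
\item[] $R^*g(x)=\int g(\theta,x\cdot\theta)\,d\theta$ -- the dual Radon transform
\item[] $\psi_s$, $k_s$ -- the standard radial mollifier with support $B_s$, and its one-dimensional marginal
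\item[] $\hat\kappa*k_s$ -- the function $(\theta,r)\mapsto(\hat\kappa^\theta*k_s)(r)$, which is the projected density of $\kappa*\psi_s$
\item[] $\D_s$ -- the dyadic cubes of side $s\in2^{\Z}$; $3Q$ is the closed concentric cube of three times the side
\item[] $\lesssim$, $\approx$, $c$, $C$ -- comparisons and positive constants that depend only on $d$
\end{itemize}

\section{Introduction}

The sliced Wasserstein distance of Rabin, Peyr\'e, Delon and Bernot \cite{RPDB} replaces a transport problem in $\R^d$ by a family of problems on the line. It is used both to compare measures and to move them, for instance in the minimizing movement schemes of \cite{BCSD}. These two uses involve different metrics. Optimal interpolations of the projections are usually not the projections of any positive measure, so the shortest curve between two measures can be longer than their distance.

Park and Slep\v{c}ev \cite{PS} introduced the resulting length metric $\lsw$ and studied how far it shares the properties of $SW$. They showed that the two are comparable near discrete measures, and under density bounds relative to a log-concave measure. For arbitrary measures on a ball, the best bound we know of goes through the Wasserstein distance $W$:
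\begin{equation}\label{eq:old}
\lsw\le d^{-1/2}\,W\lesssim SW^{2/(d+2)},
\end{equation}
with a logarithmic correction when $d=2$ \cite{Z}. The exponent $2/(d+2)$ is optimal for $W$. This leaves open whether, in high dimension, the intrinsic geometry is as far from $SW$ as the Wasserstein geometry is. We show that it is not, and we find the exact exponent that holds in all dimensions.

\subsection{Setting}
For probability measures $\mu,\nu$ on $\R^d$ with finite second moments, let
\[
SW^2(\mu,\nu)=\int_{\S^{d-1}}W^2(\hat\mu^\theta,\hat\nu^\theta)\,d\theta ,
\]
where $W$ is the quadratic Wasserstein distance. The length metric $\lsw(\mu,\nu)$ is the infimum of the $SW$-lengths of absolutely continuous curves in $\P_2(\R^d)$ from $\mu$ to $\nu$. The infimum is attained \cite[Proposition 4.5]{PS}. Both metrics scale linearly under dilations. We study
\[
\alpha_d=\sup\big\{\alpha>0:\ \text{there is $C$ such that }\lsw\le C\,SW^\alpha\text{ on }\P(B_1)\times\P(B_1)\big\}.
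\]
Since $SW\le\lsw$, we have $\alpha_d\le1$.

\subsection{Summary of results}\

\emph{The exponent $3/5$.} Our main result, which combines Theorems \ref{thm:upper} and \ref{thm:lower}, is that for every $d\ge2$
\begin{equation}\label{eq:main}
\frac35+\frac1{9(d+9)}\ \le\ \alpha_d\ \le\ \frac35+\frac{40}{d}.
\end{equation}
In particular
\[
SW(\mu,\nu)\le\lsw(\mu,\nu)\le C_d\,R^{2/5}\,SW(\mu,\nu)^{3/5}\qquad\text{for all }\mu,\nu\in\P(B_R),
\]
and $3/5$ is the largest exponent valid in all dimensions. Nothing is assumed about densities or about the connectedness of the supports. It follows that the quantile functions of the projections embed $(\P(B_1),\lsw)$ into Hilbert space with H\"older exponents independent of $d$. The constants do depend on $d$, and we do not determine $\alpha_d$ for any individual $d$.
\smallskip

\emph{Where the exponent comes from.} Up to a factor $4$, a shortest curve consists of two linear segments through an intermediate measure $\rho$ (Proposition \ref{prop:static}). The projections of $\rho$ must fill the gaps across which the projections of $\mu$ and $\nu$ exchange mass. Let $\eps=SW(\mu,\nu)$, and suppose that we aim for a curve of length $\delta$.

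For any measure we can afford to move a fraction $(\delta/L)^2$ of the mass over a distance $L$. Then displacements shorter than $L$ contribute $(L\eps/\delta)^2$ to the squared length. For a sufficiently diffuse measure, the cost of spreading turns out to be quadratic in the fraction moved, rather than linear. The smallness of $\eps$ forces the part of $\mu+\nu$ responsible for the flux to be diffuse. As a result, displacements longer than $L$ contribute only $\eps^2/(L\delta)$. Both contributions equal $\delta^2$ when $L=\delta^{1/3}$ and $\eps=\delta^{5/3}$.
\smallskip

\emph{A Harnack-type estimate.} The quadratic cost of spreading is the main difficulty. It requires lower bounds on projected densities, which do not follow from their smoothness. Proposition \ref{prop:harnack} supplies these bounds in dual form. It counts the places where the dual Radon transform of a nonnegative function falls far below its local average, with exponents independent of $d$.
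\smallskip

\emph{Geodesics leave the ball.} Park and Slep\v{c}ev \cite[Remark 4.7]{PS} asked whether a geodesic between measures supported in a ball stays supported in that ball. Theorem \ref{thm:ball} shows that the answer is negative for every $d\ge2$. Curves confined to the ball can even be longer by an arbitrarily large factor. The same construction gives $\alpha_d\le(3d+1)/(4d)$, which improves the upper bound in \eqref{eq:main} in low dimensions.

\subsection{Related works}
Bonnotte \cite{Bon} proved the first H\"older bound for $W$ in terms of $SW$. The sharp exponent for the $1$-Wasserstein distance is due to Carlier, Figalli, M\'erigot and Wang \cite{CFMW}, and its max-sliced counterpart to Bobkov and G\"otze \cite{BG} and Niles-Weed and Shkrob \cite{NWS}. Zighem \cite{Z} found the exponents for all orders. Letrouit and M\'erigot \cite{LM} obtained comparisons under moment bounds. All these exponents tend to zero with the dimension.

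The absence of $SW$ geodesics was shown in \cite{PS} and by Kitagawa and Takatsu \cite{KT}. Hopper \cite{H} constructed explicit geodesics in special cases. The closest results to ours are \cite[Theorems 5.2 and 5.5]{PS}, described above.

We borrow several ideas. Bounding length by linear interpolation is due to Peyre \cite{Pey}, and was adapted to slices in \cite{PS}. The $L^2$ estimate in Lemma \ref{lem:decomp} appears in \cite[Remark 3.5]{Z}. The adaptive polynomial approximation in Section \ref{sec:harnack} is in the spirit of Birman and Solomyak \cite{BS}. The use of the parity of a discrete cube in Section \ref{sec:lower} was suggested by Grigoriev's lower bound for the knapsack problem \cite{Gri}. The periodic set in Section \ref{sec:ball} is a Lorentz gas with finitely many corridor directions.

\section{Basic estimates for the sliced Wasserstein length}\label{sec:basic}

In this section we reduce upper and lower bounds on $\lsw$ to statements about a single intermediate measure. For a signed measure $\sigma$ of mass zero and a nonnegative measure $\rho$, set
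\[
\|\sigma\|_\rho^2=\iint\frac{F_\sigma^2}{\hat\rho}\qquad(0/0=0).
\]
This quantity is jointly convex in $(\sigma,\rho)$ and nonincreasing in $\rho$.

\begin{proposition}[A static formula for the length]\label{prop:static}
Let $\mu,\nu\in\P_2(\R^d)$.
\begin{enumerate}
\item[(i)] For every $\rho\in\P_2(\R^d)$ we have $\lsw(\mu,\rho)\le2\|\mu-\rho\|_\rho$. Also $W^2(\hat\mu^\theta,\hat\rho^\theta)\le4\int F_{\mu-\rho}^2/\hat\rho\,dr$ for each $\theta$.
\item[(ii)] Let $(\mu_t)_{t\in[0,1]}$ be a constant speed curve of length $\ell$ from $\mu$ to $\nu$, and let $\rho=\int_0^1\mu_t\,dt$. For every $t$ and every bounded Borel function $g$ of bounded support,
\begin{equation}\label{eq:dual}
\Big(\iint g\,F_{\mu-\mu_t}\Big)^2\le\ell^2\int R^*(g^2)\,d\rho .
\end{equation}
\end{enumerate}
Consequently $\frac12\Delta\le\lsw(\mu,\nu)\le2\Delta$, where $\Delta=\inf_\rho\big(\|\mu-\rho\|_\rho+\|\nu-\rho\|_\rho\big)$.
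\end{proposition}

\begin{proof}
(i) Let $\rho_t=(1-t)\mu+t\rho$. Each projection solves the continuity equation with flux $F_{\mu-\rho}$, and $\hat\rho_t\ge t\hat\rho$. By \cite[Theorem 8.3.1]{AGS},
\[
W(\hat\rho_s^\theta,\hat\rho_t^\theta)\le2|\sqrt t-\sqrt s|\Big(\int F_{\mu-\rho}^2/\hat\rho\,dr\Big)^{1/2}.
\]
Take the $L^2$ norm in $\theta$.

(ii) The quantile functions $Q_t(\theta,\cdot)$ of $\hat\mu_t^\theta$ form an $\ell$-Lipschitz curve in $L^2(\S^{d-1}\times(0,1))$. Such a curve is differentiable almost everywhere. For continuous $g$, the chain rule applied to a primitive of $g$ in $r$ gives
\[
\iint g\,F_{\mu-\mu_t}=\int_0^t\big\langle g(\theta,Q_s),\partial_sQ_s\big\rangle\,ds .
\]
Cauchy--Schwarz gives \eqref{eq:dual}, and Borel $g$ follow by approximation.

Now take for $g$ truncations of $F_{\mu-\mu_t}/\hat\rho$, set to zero on a null set carrying the singular part of the projections of $\rho$. This gives $\|\mu-\mu_t\|_\rho\le\ell$, and by convexity $\|\mu-\rho\|_\rho\le\ell$. The same holds for $\nu$, so $\Delta\le2\ell$. The upper bound on $\lsw$ follows from (i).
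\end{proof}

Since $r\mapsto e^{-i\tau r}$ is $|\tau|$-Lipschitz, the Fourier transform satisfies
\begin{equation}\label{eq:fourier}
|\mathcal F(\mu-\nu)(\tau\theta)|\lesssim|\tau|\,W(\hat\mu^\theta,\hat\nu^\theta).
\end{equation}
We measure how exposed a point is with respect to $\mu$ by
\[
w_\mu(x)=\int\dist(x\cdot\theta,\supp\hat\mu^\theta)^2\,d\theta .
\]

\begin{lemma}\label{lem:lower}
Let $\ell$ and $\rho$ be as in Proposition \ref{prop:static}(ii). For every bounded Borel set $G$ of hyperplanes and every $\varphi\in C_c^\infty(\R^d)$,
\[
\Big(\iint_G|F_{\mu-\nu}|\Big)^2\le\ell^2\int R^*\one_G\,d\rho,\qquad
\int w_\mu\,d\rho\le\ell^2,\qquad
\Big|\int\varphi\,d(\rho-\mu)\Big|\lesssim\ell\,\|\varphi\|_{H^{d+1}}.
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:dual} with $t=1$ and $g=\one_G\operatorname{sign}F_{\mu-\nu}$. The other two hold with $\mu_t$ in place of $\rho$, because $SW(\mu,\mu_t)\le\ell$. For the third, use \eqref{eq:fourier} and Cauchy--Schwarz in polar coordinates. Then integrate in $t$.
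\end{proof}

Finally we record the elementary cost of spreading mass. The kernel $k_s$ is even and nonincreasing on $[0,\infty)$, and $\one_{[-s/2,s/2]}\lesssim sk_s\lesssim\one_{[-s,s]}$. In particular $\int_{|r|}^\infty k_s\le sk_s(r)$. So for a nonnegative measure $\kappa$,
\begin{equation}\label{eq:flux}
|F_{\kappa-\kappa*\psi_s}|\le s\,\hat\kappa*k_s .
\end{equation}
Hence, for $0\le b\le1$,
\begin{equation}\label{eq:linear}
\rho=(1-b)\kappa+b\,\kappa*\psi_s\quad\text{satisfies}\quad\|\kappa-\rho\|_\rho^2\le bs^2\kappa(\R^d).
\end{equation}

\section{A Harnack-type estimate and the cost of spreading a diffuse measure}\label{sec:harnack}

The bound \eqref{eq:linear} is linear in $b$, as it must be for a Dirac mass. In this section we obtain a quadratic bound, up to an error that is small for diffuse $\kappa$.

Call a curve $\Gamma$ \emph{regular} if $\mathcal H^1(\Gamma\cap Q')\lesssim\side(Q')$ for every cube $Q'$. We use the following classical fact; see \cite[Chapter 4]{YC} and \cite[Section 9.3]{BCR}.

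\begin{quote}
(SA) Let $Q\subset\R^d$ be a closed cube and $P$ a real polynomial of degree at most $d$. Then $\{y\in Q:P(y)\le0\}$ has at most $C$ connected components. Any two points of a component are joined within it by a semialgebraic curve whose complexity is bounded in terms of $d$. By the Cauchy--Crofton formula, this curve is regular.
\end{quote}

Throughout this section $0<\delta\le s\le1$, the scale $s$ is dyadic, and $\LL=1+\log(1/\delta)$.

\begin{proposition}[Harnack-type estimate]\label{prop:harnack}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Let $g:\S^{d-1}\times\R\to[0,1]$ be Borel and vanish for $|r|>2$, and put $\varphi_u=R^*(g*k_u)$. For $0<\lambda\le1$, the number of cubes of $\D_s$ that meet
\[
A_\lambda=\{x\in B_1:\ \varphi_s(x)\ge\lambda,\ \ \varphi_\delta(x)\le c_0s^2\lambda\}
\]
is at most $C\big(\delta^{-1}s^{-4}\lambda^{-2}+\LL^5s^{-5}\lambda^{-3}\big)$.
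\end{proposition}

\begin{proof}
Put $\gamma=c_0s^2\lambda$ and $h=g*k_\delta$. Consider the matrix field
\[
T(x)=\int\theta\otimes\theta\;h(\theta,x\cdot\theta)\,d\theta,\qquad\tr T=\varphi_\delta .
\]
We only use dyadic cubes of side at most $1$ contained in $[-4,4)^d$. Implicit constants do not depend on $c_0$ until it is fixed in Step 4$^\circ$.

\step{1}{Polynomial approximation along curves.}
For dyadic $u<1$, let $h_u$ be the part of $h$ with $r$-frequencies of modulus in $(1/(2u),1/u]$. Let $h_1$ be the remaining part, and define $T_u$ from $h_u$ as $T$ is defined from $h$. Then $T=\sum_uT_u$ uniformly, and $\|h_u\|_{L^2}\lesssim\min(1,u/\delta)$.

For $u<1$, the spectrum of $T_u$ lies in $B_{1/u}$. Plancherel's theorem in polar coordinates gives $\|T_u\|_{L^2(\R^d)}^2\lesssim u^{d-1}\|h_u\|_{L^2}^2$. For $Q\in\D_u$ put
\[
a_Q=\sup_{3Q}\big(|T_u|+u^d|D^dT_u|\big).
\]
The Sobolev embedding on each $3Q$ and Bernstein's inequality give $\sum_Q a_Q^2\lesssim u^{-d}\|T_u\|_{L^2}^2$. Thus
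\begin{equation}\label{eq:aQ}
\sum_{Q\in\D_u}a_Q^2\lesssim u^{-1}\min(1,u/\delta)^2 .
\end{equation}
This also holds for $u=1$, since $T_1$ and its derivatives are bounded.

Let $Q\in\D_\Lambda$ meet $B_1$. Let $P_Q$ be the Taylor polynomial of degree $d-1$ of $\sum_{u\ge\Lambda}T_u$ at the center of $Q$, and set
\[
e_Q=\sum_{Q'\supseteq Q}\Big(\frac{\Lambda}{\side(Q')}\Big)^{d}a_{Q'}
+\sum_{u<\Lambda}\Big(\frac u\Lambda\sum_{Q'\in\D_u,\ Q'\cap3Q\ne\emptyset}a_{Q'}^2\Big)^{1/2}.
\]
The first sum controls the Taylor remainder on $3Q$. Applying Cauchy--Schwarz to each $T_u$ with $u<\Lambda$, we obtain
\begin{equation}\label{eq:curve}
\int_\Gamma|T-P_Q|\,d\mathcal H^1\lesssim\Lambda e_Q\qquad\text{for every regular curve }\Gamma\subset3Q .
\end{equation}
Note that $a_Q\le e_Q$. By \eqref{eq:aQ} and Minkowski's inequality,
\begin{equation}\label{eq:eQ}
\Big(\sum_{Q\in\D_\Lambda}e_Q^2\Big)^{1/2}\lesssim\sum_{u\ge\Lambda}(\Lambda/u)^{d/2}u^{-1/2}+\Lambda^{-1/2}\sum_{u<\Lambda}\min(1,u/\delta)\lesssim\LL\Lambda^{-1/2}.
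\end{equation}

\step{2}{Selection of cubes.}
Consider the dyadic cubes that meet $B_1$ and have side in $[s,1]$. Call those of side $s$ \emph{cells}. Mark a cube $Q$ if $e_Q>\gamma/\LL$. By \eqref{eq:eQ}, the number of marked cubes is $\lesssim N:=\LL^4s^{-1}\gamma^{-2}$.

Let $\mathcal G$ be the family of maximal cubes that contain no marked cube. Each member has side $1$ or is a child of a cube containing a marked cube. So $\#\mathcal G\lesssim\LL N$. Every unmarked cell lies in a member of $\mathcal G$.

Call a cell \emph{exceptional} if it is marked, or if $\sum_{u<s}|T_u|>\gamma$ somewhere in it. Since $\sum_uu^{-1/2}\min(1,u/\delta)\lesssim\delta^{-1/2}$, the bound \eqref{eq:aQ} shows that there are $\lesssim N+\delta^{-1}\gamma^{-2}$ exceptional cells.

Suppose that $x\in A_\lambda$ lies in a cell that is not exceptional, contained in $Q\in\mathcal G\cap\D_\Lambda$. The cubes between this cell and $Q$ are unmarked. Hence
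\[
|T(x)-P_Q(x)|\lesssim e_Q+\sum_{s\le u<\Lambda}|T_u(x)|+\gamma\lesssim\gamma .
\]
Thus $x$ belongs to $Y_Q=\{y\in\overline Q:\tr P_Q(y)\le C_1\gamma\}$, for a suitable $C_1=C_1(d)$.

We claim that a component $Y$ of $Y_Q$ containing a point $x\in A_\lambda$ meets $\lesssim1/\lambda$ cells. By (SA), this bounds the number of cells meeting $A_\lambda$ by $C(\delta^{-1}\gamma^{-2}+\LL N/\lambda)$, which proves the proposition.

\step{3}{Extension of segments.}
Let $y\in Y$ and $v=y-x$. Join $x$ to $y$ by a regular curve $\Gamma\subset Y$. By \eqref{eq:curve}, $\int_\Gamma\tr T\,d\mathcal H^1\lesssim\gamma$. The projection of $\Gamma$ in direction $\theta$ covers the interval $I_\theta$ between $x\cdot\theta$ and $y\cdot\theta$. Since $h\ge0$,
\[
\int\!\!\int_{I_\theta}h\,dr\,d\theta\le\int_\Gamma\tr T\,d\mathcal H^1\lesssim\gamma .
\]
Put $H(t)=v\cdot T(x+tv)v\ge0$. Then
\[
\int_0^1H\,dt=\int|\theta\cdot v|\int_{I_\theta}h\,dr\,d\theta\lesssim\gamma .
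\]
The segment $[x-v,x+v]$ lies in $3Q$. By \eqref{eq:curve}, $H$ is within $C\gamma$ of a polynomial of degree less than $d$ in $L^1(-1,1)$. The norms of $L^1(0,1)$ and $L^1(-1,1)$ are equivalent on such polynomials. Therefore $\int_{-1}^1H\,dt\lesssim\gamma$.

A direction with $|\theta\cdot v|\ge2s$ contributes to this last integral at least
\[
2s\int_{|r-x\cdot\theta|\le2s}h\,dr\ \ge\ 2s\int_{|r-x\cdot\theta|\le s}g\,dr\ \gtrsim\ s^2(g*k_s)(\theta,x\cdot\theta).
\]
We conclude that
\begin{equation}\label{eq:transversal}
\int_{\{|\theta\cdot v|\ge2s\}}(g*k_s)(\theta,x\cdot\theta)\,d\theta\le C_2c_0\lambda\qquad\text{for every }v\in Y-x .
\end{equation}

\step{4}{A volume bound.}
Choose $v_1,\dots,v_j\in Y-x$ forming a basis of the span of $Y-x$ of maximal volume. By Cramer's rule, $Y-x\subset\Pi:=\{\sum t_iv_i:|t_i|\le1\}$. Fix $c_0\le1/(2dC_2)$. Since $\varphi_s(x)\ge\lambda$ and $g*k_s\le1$, the bound \eqref{eq:transversal} shows that
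\[
\Theta=\{\theta:|\theta\cdot v_i|<2s\text{ for all }i\}
\]
has measure at least $\lambda/2$.

The symmetric convex body $K=\Pi+B_{\sqrt d\,s}$ has width $\lesssim s$ in each direction of $\Theta$. So its polar body has volume $|K^\circ|\gtrsim\lambda s^{-d}$. The Blaschke--Santal\'o inequality $|K||K^\circ|\lesssim1$ gives $|K|\lesssim s^d/\lambda$. Every cell that meets $Y$ lies in $x+K$, and the claim follows.
\end{proof}

For a nonnegative measure $\kappa$, put $q_s(\kappa)=\big(\sum_{Q\in\D_s}\kappa(Q)^2\big)^{1/2}$.

\begin{corollary}[Quadratic cost of spreading]\label{cor:spread}
Let $\kappa$ be a nonnegative measure on $B_1$ of mass at most $1$. Let $0<b\le\frac12$ and $\rho=(1-b)\,\kappa*\psi_\delta+b\,\kappa*\psi_s$. For every $\lambda_0\in[\delta^2,1]$,
\[
\|\kappa-\rho\|_\rho^2\lesssim\delta^2+b^2+bs^2\lambda_0+\LL^3\,b\,q_s(\kappa)\big(\delta^{-1/2}+(s\lambda_0)^{-1/2}\big).
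\]
\end{corollary}

\begin{proof}
Put $f_u=\hat\kappa*k_u$ and $g=bf_s/(f_\delta+bf_s)$, and define $\varphi_u$ as in Proposition \ref{prop:harnack}. By \eqref{eq:flux}, $|F_{\kappa-\rho}|\le\delta f_\delta+bsf_s$. Hence
\[
\|\kappa-\rho\|_\rho^2\lesssim\delta^2+bs^2\iint gf_s=\delta^2+bs^2\int\varphi_s\,d\kappa,
\qquad\text{while}\qquad\int\varphi_\delta\,d\kappa=\iint gf_\delta\le b .
\]
Let $\lambda$ range over the numbers $2^i\lambda_0\le1$, $i\ge0$. On $B_1$ we have
\[
\varphi_s\lesssim\lambda_0+s^{-2}\varphi_\delta+\sum_\lambda\lambda\one_{A_\lambda}.
\]
By Cauchy--Schwarz and Proposition \ref{prop:harnack},
\[
\lambda\kappa(A_\lambda)\lesssim q_s(\kappa)\,s^{-2}\big(\delta^{-1/2}+\LL^{5/2}(s\lambda)^{-1/2}\big).
\]
Sum over the $O(\LL)$ values of $\lambda$, noting that the last term is geometric.
\end{proof}

\section{Comparison of the length with the distance}\label{sec:upper}

In this section we prove the lower bound on $\alpha_d$ in \eqref{eq:main}. We first show that the flux of $\mu-\nu$ is dominated, scale by scale, by diffuse parts of the midpoint $m=(\mu+\nu)/2$.

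\begin{lemma}\label{lem:decomp}
Let $\mu,\nu\in\P(B_1)$ and $\eps=SW(\mu,\nu)$. For dyadic $s\le16$ there are measures $0\le\kappa_s\le m$ with $q_s(\kappa_s)\lesssim\eps/s$ such that, for every dyadic $s_0\le1$,
\[
|F_{\mu-\nu}|\lesssim s_0\,\hat m*k_{s_0}+\sum_{s_0\le s\le16}s\,\hat\kappa_s*k_s .
\]
\end{lemma}

\begin{proof}
Let $\sigma=(\mu-\nu)/2$, so that $|\sigma|\le m$, and let $\sigma_u=\sigma*\psi_u$. Fix $(\theta,r)$ and write $S_u=\{x:|x\cdot\theta-r|\le u\}$. Every signed measure $\tau$ satisfies $|F_{\tau-\tau*\psi_u}|\le|\tau|(S_u)$. Also
\[
\sigma_u-\sigma_{2u}=(\sigma_u-\sigma_u*\psi_{2u})-(\sigma_{2u}-\sigma_{2u}*\psi_u).
\]
Since $\sigma_1$ has mass zero and support in $B_2$, we have $|F_{\sigma_1}|\le|\sigma_1|(S_4)$. Telescoping from $u_0=s_0/16$ gives
\begin{equation}\label{eq:tele}
|F_\sigma|\le m(S_{u_0})+2\sum_{u_0\le u\le1}|\sigma_u|(S_{4u}).
\end{equation}

For $s=16u$, let $\kappa_s$ be the first marginal of
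\[
\psi_u(y-x)\,\frac{|\sigma_u(y)|}{(m*\psi_u)(y)}\,dm(x)\,dy .
\]
The fraction is at most $1$, so $\kappa_s\le m$. The second marginal is $|\sigma_u|$, and $|x-y|\le u$ on the support. Thus $|\sigma_u|(S_{4u})\le\kappa_s(S_{5u})\lesssim s\,\hat\kappa_s*k_s$, and \eqref{eq:tele} gives the pointwise bound.

Likewise $\kappa_s(Q)\le|\sigma_u|(3Q)$ for $Q\in\D_s$. By Plancherel's theorem and \eqref{eq:fourier},
\[
q_s(\kappa_s)^2\lesssim s^d\|\sigma_u\|_{L^2}^2\lesssim s^d\eps^2u^{-d-2}\lesssim\eps^2/s^2. \qedhere
\]
\end{proof}

\begin{theorem}[Comparison between $\lsw$ and $SW$]\label{thm:upper}
For every $d\ge2$ and all $\mu,\nu\in\P(B_1)$,
\[
\lsw(\mu,\nu)\le C_d\;SW(\mu,\nu)^{\frac35+\frac1{9(d+9)}} .
\]
\end{theorem}

\begin{proof}
As $\lsw\le W\le2$, we may assume that $\eps=SW(\mu,\nu)$ is positive and small. Set
\[
\eta=\frac1{d+9},\qquad\delta=\eps^{3/(5-\eta)},\qquad L=\delta^{(1+\eta)/3},\qquad M=\delta^{1-\eta},\qquad\LL=1+\log\frac1\delta .
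\]
Since $\eta\le1/11$, these satisfy
\begin{equation}\label{eq:param}
ML^3=\eps L=\frac{\eps^2}{ML}=\delta^2,\qquad M\eps\,\delta^{-(1+\eta)/2}=\delta^{(13-11\eta)/6}\le\delta^2 .
\end{equation}
Let $s_0\in[4L,8L)$ be dyadic, and take $\kappa_s$ from Lemma \ref{lem:decomp}.

\step{1}{Construction of the intermediate measure.}
For dyadic $s\in[s_0,16]$ put $b=Ms\le\frac12$. We define a probability measure $\rho_s$ with
\begin{equation}\label{eq:rhos}
\hat\rho_s\ge Ms\,\hat\kappa_s*k_s,\qquad\|m-\rho_s\|_{\rho_s}^2\lesssim\LL^3\delta^2 .
\end{equation}

If $s\le\delta^\eta$, let $\rho_s=m-\kappa_s+(1-b)\kappa_s*\psi_\delta+b\,\kappa_s*\psi_s$. Apply Corollary \ref{cor:spread} with $\lambda_0=(L/s)^3\in[\delta^2,1]$. We have
\[
b\le\delta,\qquad bs^2\lambda_0=\delta^2,\qquad b\,q_s(\kappa_s)\lesssim M\eps,\qquad s\lambda_0\ge\delta^{1+\eta}.
\]
So \eqref{eq:rhos} follows from \eqref{eq:param}.

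If $s>\delta^\eta$, let $\rho_s=m-b\kappa_s+b\,\kappa_s*\psi_s$. By Cauchy--Schwarz, $\kappa_s$ has mass $\lesssim\eps s^{-1-d/2}$. So \eqref{eq:linear} bounds the cost by $CM\eps\,\delta^{-\eta d/2}$. This is $\lesssim\delta^2$ by \eqref{eq:param}, because $\eta d\le1$.

Next, for dyadic $s\in[\delta,s_0]$, let $\rho_s'=(1-\delta^2/s^2)m+(\delta^2/s^2)\,m*\psi_s$. By \eqref{eq:linear}, $\|m-\rho'_s\|_{\rho'_s}^2\le\delta^2$.

Let $\rho$ be the average of the $O(\LL)$ measures $\rho_s$ and $\rho'_s$. By convexity,
\begin{equation}\label{eq:mrho}
\|m-\rho\|_\rho^2\lesssim\LL^3\delta^2 .
\end{equation}
Since $\delta^2/s_0^2\approx Ms_0$, Lemma \ref{lem:decomp} and the construction give
\begin{equation}\label{eq:conduct}
\LL\hat\rho\gtrsim M|F_{\mu-\nu}|,\qquad\LL\hat\rho\gtrsim\frac{\delta^2}{s^2}\,\hat m*k_s\quad\text{for dyadic }s\in[\delta,s_0].
\end{equation}

\step{2}{The cost of the flux.}
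Let $\pi^\theta$ be the monotone optimal plan from $\hat\mu^\theta$ to $\hat\nu^\theta$. Consider the pairs $(p,p')$ such that $r$ lies between $p$ and $p'$. Let $N_{\rm far}(\theta,r)$ be the $\pi^\theta$-mass of those with $|p-p'|>L$. For dyadic $s\in[\delta,s_0]$, let $N_s(\theta,r)$ be the mass of those with $s/4<|p-p'|\le s/2$; for the smallest $s$ we drop the lower bound. With $N_{\rm near}=\sum_sN_s$ we have $|F_{\mu-\nu}|\le N_{\rm near}+N_{\rm far}$. Therefore
\[
F_{\mu-\nu}^2\le4N_{\rm near}^2+2|F_{\mu-\nu}|N_{\rm far}.
\]

We have $\iint N_{\rm far}\le\eps^2/L$. So \eqref{eq:conduct} and \eqref{eq:param} yield
\[
\iint\frac{|F_{\mu-\nu}|N_{\rm far}}{\hat\rho}\lesssim\frac{\LL\eps^2}{ML}=\LL\delta^2 .
\]
For the short displacements,
\[
N_s\le\hat\mu^\theta([r-s/2,r+s/2])\lesssim s\,\hat m*k_s\lesssim\LL s^3\delta^{-2}\hat\rho .
\]
For the smallest $s$ we have $\iint N_s\le s\lesssim\delta$, so $\iint N_s^2/\hat\rho\lesssim\LL\delta^2$. For the other $s$ we have $\iint N_s\le4\eps^2/s$, so $\iint N_s^2/\hat\rho\lesssim\LL\delta^2(s/L)^2$. Summing with Minkowski's inequality gives $\|\mu-\nu\|_\rho^2\lesssim\LL\delta^2$.

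By Proposition \ref{prop:static}(i) and \eqref{eq:mrho},
\[
\lsw(\mu,\nu)\le4\|m-\rho\|_\rho+2\|\mu-\nu\|_\rho\lesssim\LL^{3/2}\eps^{3/(5-\eta)} .
\]
Finally $3/(5-\eta)\ge\frac35+\frac{3\eta}{25}>\frac35+\frac\eta9$, which absorbs the logarithm.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

In this section we construct measures on which both mechanisms of Section \ref{sec:upper} are nearly exhausted. They differ on many small clusters placed along a paraboloid, and each cluster has its own family of gaps. They also share a ``ladder'' of equally spaced atoms. The ladder shortens the displacements in the projections, but its atoms are too isolated to fill the gaps cheaply.

\begin{theorem}[Optimality]\label{thm:lower}
Let $j=\lfloor d/18\rfloor\ge4$. For all small $t>0$ there are $\mu,\nu\in\P(B_C)$ with
\[
SW(\mu,\nu)\lesssim t^{5j}\qquad\text{and}\qquad\lsw(\mu,\nu)\gtrsim t^{3j+8}.
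\]
Consequently $\alpha_d\le\frac35+\frac{40}d$ for every $d\ge2$.
\end{theorem}

\begin{proof}
The last assertion follows from the first. For $d\ge72$ we have $j\ge d/24$ and $\alpha_d\le\frac35+\frac8{5j}$. For $d<72$ it follows from $\alpha_d\le1$.

\step{1}{The measures.}
Write $x=(y,v,z)\in\R^j\times\R^{7j}\times\R^n$, where $n=d-8j\ge10j$. Let $y_1,\dots,y_J$ be the points of $t\Z^j$ with $\frac12\le|y|\le1$. Thus $J\approx t^{-j}$. Put
\[
h=t^4,\qquad\beta=t^{9j},\qquad\zeta(x)=z+\big(\tfrac12|y|^2,0,\dots,0\big),\qquad U_i(x)=\Big(\frac{y-y_i}{t^2},\frac v{t^3}\Big).
\]
The clusters $C_i=\{|U_i|\le\frac1{10},\ \zeta\in\{0,h\}^n\}$ are disjoint subsets of $B_2$. Fix a smooth probability density $\chi$ on $\R^{8j}$ supported in $\{|U|\le\frac1{10}\}$. Let $\sigma_i$ be the signed measure given in the coordinates $(U_i,\zeta)$ by
\[
\chi(U)\,dU\otimes\Big(\frac{\delta_0-\delta_h}2\Big)^{\otimes n}.
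\]
Let $\sigma=J^{-1}\sum_i\pm\sigma_i$, with signs chosen in Step 2$^\circ$.

Let $e_*$ be the first coordinate vector of the $v$ variables. A subscript $*$ denotes the component along $e_*$. The ladder is
\[
\mathcal A=\{Ke_*+(l/J)e_p:\ 1\le p\le d,\ l\in\Z,\ |l|\le5dJ\},
\]
where $K=K(d)>5d+5$ is fixed in Step 4$^\circ$. With $\lambda$ the uniform probability measure on $\mathcal A$, set
\[
\mu=\sigma^++\tfrac12\lambda,\qquad\nu=\sigma^-+\tfrac12\lambda .
\]

\step{2}{The upper bound on $SW$.}
For $\theta=(\omega,\xi,\tau)\in\S^{d-1}$, we have on $C_i$
\[
\theta\cdot x=\text{const}+\big(a\cdot U-\tfrac12\tau_1h|U'|^2\big)+\tau\cdot\zeta,\qquad a=\big(t^2(\omega-\tau_1y_i),\,t^3\xi\big),
\]
where $U'$ consists of the first $j$ coordinates of $U$. Suppose $|a|\ge h$. The derivative of the bracket in the direction of $a$ is then at least $\frac9{10}|a|$, and all its derivatives are $\lesssim|a|$. So the image of $\chi$ under the bracket has a density whose $l$-th derivative has $L^1$ norm $\lesssim|a|^{-l}$, for $l\le n$. The flux $F_{\sigma_i}(\theta,\cdot)$ is an $n$-fold difference of the corresponding distribution function, with steps at most $h$. For any $a$, a single difference has $L^1$ norm at most $h$. Hence
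\begin{equation}\label{eq:decay}
\int|F_{\sigma_i}(\theta,r)|\,dr\lesssim h\,(1+|a|/h)^{1-n}.
\end{equation}

The set of $\theta$ with $|a|\le Ah$ has measure $\lesssim(At^2)^j(At)^{7j}=A^{8j}\beta$. As $n-1>8j$, we get $\iint F_{\sigma_i}^2\le\iint|F_{\sigma_i}|\lesssim\beta$. Averaging over independent signs shows that they can be chosen with
\begin{equation}\label{eq:signs}
\iint|F_\sigma|\lesssim\beta,\qquad\iint F_\sigma^2\lesssim\beta/J .
\end{equation}

If $|\theta_*|>1/K$, then $|a|/h\gtrsim1/t$ for every $i$. The supports are bounded, so \eqref{eq:decay} gives
\[
W^2(\hat\mu^\theta,\hat\nu^\theta)\lesssim\int|F_\sigma|\,dr\lesssim t^{10j}.
\]

If $|\theta_*|\le1/K$, consider an arm of the ladder with $|\theta_p|\ge d^{-1/2}$. Its projection extends over $[-4,4]$ with spacing at most $1/J$. So both $\hat\mu^\theta$ and $\hat\nu^\theta$ give mass $\gtrsim|I|$ to every interval $I\subset[-4,4]$ with $|I|\ge2/J$.

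The monotone plan moves mass exactly $|F_\sigma(\theta,r)|$ across $r$. Hence it moves mass only within $[-2,2]$. If it sends $r_1<r$ to $r_2>r$, then
\[
|F_\sigma(\theta,r)|\ge\hat\mu^\theta((r_1,r))+\hat\nu^\theta((r,r_2)),
\]
so $r_2-r_1\lesssim J^{-1}+|F_\sigma(\theta,r)|$. The same holds for moves to the left. Therefore
\[
W^2(\hat\mu^\theta,\hat\nu^\theta)\lesssim\int|F_\sigma|\big(J^{-1}+|F_\sigma|\big)\,dr .
\]
With \eqref{eq:signs}, the two cases give $SW^2(\mu,\nu)\lesssim t^{10j}$.

\step{3}{The gaps.}
From now on we write directions as $\theta=N/|N|$, where $N=(\omega,\xi,\tau)$ and $\tau=(1,\tau')$. For bounded $N$, Lebesgue measure in $(\omega,\xi,\tau')$ is comparable to $d\theta$. Put
\[
\Lambda_N(x)=N\cdot x-\tfrac12|\omega|^2=\tau\cdot\zeta+\xi\cdot v-\tfrac12|y-\omega|^2 .
\]
Let $\Theta_i$ be the set of $N$ with $|\omega-y_i|\le t^2/10$, $|\xi|\le t/10$ and $\tau'\in[1,2]^{n-1}$. These sets are disjoint and have measure $\approx\beta$. For $N\in\Theta_i$,
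\begin{equation}\label{eq:flat}
|\Lambda_N(x)-\tau\cdot\zeta(x)|\le h/4\qquad\text{whenever }|U_i(x)|\le\tfrac12 .
\end{equation}
On $C_i$ we have either $\zeta=0$ or $\tau\cdot\zeta\ge h$. On every other cluster $\Lambda_N<0$. So $|F_\sigma|=2^{-n}/J$ on the family
\[
G_i=\big\{\{\Lambda_N=e\}:\ N\in\Theta_i,\ h/3\le e\le2h/3\big\}.
\]

Let $G$ consist of the hyperplanes in $\bigcup_iG_i$ at distance at least $c_1/J$ from $\mathcal A$. For a fixed direction in $\Theta_i$, the offsets $r$ of the hyperplanes of $G_i$ are $\gtrsim1$ and fill an interval of length $\approx h\gtrsim1/J$. Since $|\theta_*|\le t$, an arm whose projection comes near this interval has $|\theta_p|\gtrsim1$. Its projected spacing is then $\gtrsim1/J$. So for small $c_1$ at least half of each interval is kept, and
\begin{equation}\label{eq:G}
\iint_G|F_\sigma|\gtrsim\beta h .
\end{equation}

\step{4}{Every point of a gap is expensive.}
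Let $\varphi$ be the polynomial $\sum_l\zeta_l^2(\zeta_l-h)^2$, multiplied by a fixed nonnegative smooth cutoff that equals $1$ on $B_4$ and vanishes outside $B_5$. Then $\varphi=0$ on $\supp\mu$ and $\|\varphi\|_{H^{d+1}}\lesssim1$. We claim that
\begin{equation}\label{eq:expensive}
R^*\one_G\lesssim\beta\big(h^{-4}\varphi+h^{-1}J^3w_\mu\big).
\end{equation}
Let $x$ lie on a hyperplane of $G$. Let $I(x)$ be the number of indices $i$ such that $x$ lies on a hyperplane of $G_i$. Since $R^*\one_G(x)\lesssim\beta I(x)$, it suffices to bound $I(x)$.

Suppose first that $|x|\ge4$. A set of directions of measure $\gtrsim1$ has $|x\cdot\theta|\ge3$. In these directions $x$ projects at distance at least $1$ from the clusters. Since $\dist(x,\mathcal A)\ge c_1/J$, the directions in which $x$ projects within $e$ of the ladder have measure
\[
\lesssim e\sum_{x'\in\mathcal A}|x-x'|^{-1}\lesssim eJ\log J .
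\]
Hence $w_\mu(x)\gtrsim(J\log J)^{-2}$, and $I(x)\le J\lesssim h^{-1}J^3w_\mu(x)$.

Now let $|x|<4$. All directions used below have $|\theta_*|\ge c$, with $c$ independent of $K$. We fix $K$ with $cK\ge5d+5$. The ladder then projects at distance at least $1$ from $x$, and only the clusters matter.

Write $\zeta=(\zeta_1,\zeta')$ and $\varrho=(\zeta_1)_++|(v,\zeta')|$. If $x$ lies on a hyperplane of $G_i$, the inequality $\Lambda_N(x)>0$ gives
\[
|y-y_i|\lesssim\sqrt\varrho+t^2,\qquad\zeta_1\ge-C_0|(v,\zeta')|,\qquad\text{where }C_0=2\sqrt n .
\]
In particular $I(x)\lesssim1+J\varrho^{j/2}$. There are three cases.

(a) \emph{$\varrho\ge t^2$.} Consider the $N$ in a large fixed ball such that
\[
|\omega-y|^2\le\varrho,\qquad|\xi_*|\ge1,\qquad(\xi,\tau')\cdot(v,\zeta')\ge(C_0+1)|(v,\zeta')| .
\]
They have measure $\gtrsim\varrho^{j/2}$. For these $N$ we have $\Lambda_N(x)\ge\varrho/2$, while $\Lambda_N\le Ct^3$ on all clusters. So $w_\mu(x)\gtrsim\varrho^{j/2+2}\ge h\varrho^{j/2}$, and $I(x)\lesssim h^{-1}Jw_\mu(x)$.

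In the remaining cases $\varrho<t^2$, so $I(x)\lesssim1$. Fix a hyperplane of some $G_i$ through $x$. Let $N^0=(\omega^0,\xi^0,\tau^0)$ be its normal, and let $U=U_i(x)$.

(b) \emph{$\varrho<t^2$ and $|U|\le\frac12$.} By \eqref{eq:flat}, $\tau^0\cdot\zeta\in[h/12,11h/12]$. So $\dist(\zeta,\{0,h\}^n)\gtrsim h$, and $\varphi(x)\gtrsim h^4$.

(c) \emph{$\varrho<t^2$ and $|U|>\frac12$.} Put $V=((\omega-\omega^0)/t,\ \xi-\xi^0)$. Consider the $N$ such that
\[
\tfrac18\le|V|\le\tfrac14,\quad V\cdot U\ge\tfrac12|V||U|,\quad|\xi_*|\ge c,\quad|\tau-\tau^0|\le1,\quad(\tau-\tau^0)\cdot\zeta\ge0 .
\]
For small $c$ they have measure $\gtrsim t^j$. For $\tilde x\in C_i$ we have $N^0\cdot(x-\tilde x)=O(h)$, and therefore
\[
N\cdot(x-\tilde x)\ge t^3\,V\cdot(U-U_i(\tilde x))-Ch\gtrsim t^3 .
\]
The other clusters project further down. Indeed $\Lambda_N\ge-t^2/32-Ct^3$ on $C_i$, while $\Lambda_N\le-9t^2/32+Ct^3$ on the others. Hence $w_\mu(x)\gtrsim t^{j+6}\gtrsim J^{-3}$. This proves \eqref{eq:expensive}.

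\step{5}{Conclusion.}
Let $\ell$ be the length of any curve from $\mu$ to $\nu$. Lemma \ref{lem:lower}, \eqref{eq:G} and \eqref{eq:expensive} give
\[
(\beta h)^2\lesssim\beta\ell^2\big(h^{-4}\ell+h^{-1}J^3\ell^2\big).
\]
So $\ell^3\gtrsim t^{9j+24}$ or $\ell^4\gtrsim t^{12j+12}$. In both cases $\ell\gtrsim t^{3j+8}$.
\end{proof}

\section{Low dimensions and the supports of geodesics}\label{sec:ball}

We finish with a construction that works in every dimension. A small flux must cross a corridor in which it is expensive to place mass. In a variant, the corridor has a cheap part, but this part lies outside a ball containing the supports.

\begin{theorem}[Geodesics can leave the ball]\label{thm:ball}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] We have $\alpha_d\le(3d+1)/(4d)$.
\item[(ii)] For every $M>1$ there are distinct $\mu,\nu\in\P(B_1)$ such that every curve in $\P(B_1)$ joining them has length at least $M\,\lsw(\mu,\nu)$. In particular no geodesic from $\mu$ to $\nu$ stays in $\P(B_1)$.
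\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be large and $\beta=R^{1-d}$. No constant below depends on $R$.

\step{1}{The periodic configuration.}
Write $a=x_1+x_2$ and $b=x_1-x_2$. Call the hyperplanes $\{a=\text{const}\}$ and $\{b=\text{const}\}$ \emph{diagonal}. Let
\[
E_0=\Z+(-\tfrac15,\tfrac15),\qquad E_0'=E_0+\tfrac12,\qquad\Omega_0=\{a\in E_0,\ b\in E_0'\}.
\]
Let $\sigma$ be the signed measure on the $(x_1,x_2)$-plane given in the coordinates $(a,b)$ by $(\delta_{50}-\delta_{51})\otimes(\delta_{49.5}-\delta_{50.5})$. Its projections in the two diagonal directions vanish. Exactly one of its atoms lies in $\{x_2<0\}$.

We treat the two parts together. For (i), take $\Omega=\Omega_0$, $\Pi=\R^d$, $R'=R$ and $\kappa=0$. For (ii), take $\Pi=\{x_1\ge0\}$, $R'=R^2$, and
\[
\Omega=\{x_1>1,\ a\in E,\ b\in E'\},\quad E=E_0\cup(-\infty,40),\quad E'=(-\infty,-2)\cup\big(E_0'\cap(42,\infty)\big).
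\]
In (ii) we also take $\kappa=f-\delta_y$. Here $y=10e_1+20e_2\in\Omega$, and $f$ is the convolution of $\psi_5$ with the uniform probability measure on the segment $[-10e_1,y]$. On the convex set $\supp f$ we have $a<40$ and $b<-2$.

Let $\mathcal Z$ be the closure of the set of hyperplanes on which $F_\sigma\ne0$ or $F_\kappa\neq0$. It is compact, and $|r|\le100$ on it. In both cases the following hold.
\begin{enumerate}
\item[(P1)] $\Omega$ misses $\{|x_2|\le\frac1{20}\}$. Every $x\in\Pi$ with $|x_2|\le\frac1{40}$ lies on a diagonal hyperplane at distance at least $\frac1{100}$ from $\Omega$.
\item[(P2)] Every hyperplane of $\mathcal Z$ with normal different from $\pm e_1,\pm e_2$ meets $\Omega$.
\end{enumerate}
For $\Omega_0$, (P1) follows from $\dist(a,\Z)+\dist(b,\Z+\frac12)\ge\frac12-2|x_2|$. In case (ii) the same argument applies when $b>42$. When $-1\le b\le42$, use the hyperplane on which $b$ is constant.

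For (P2), a diagonal hyperplane of $\mathcal Z$ must meet $\supp\sigma$ or $\supp\kappa$. Its value of $a$ or $b$ is then one allowed in $\Omega$, so it meets $\Omega$. Any other hyperplane in (P2) contains a ray on which $x_1\to+\infty$, and whose image in the $(x_1,x_2)$-plane is neither diagonal nor parallel to an axis. Such a ray meets $\Omega_0$ arbitrarily far out. If its slope in $(a,b)$ is irrational, this follows from density in the torus. Otherwise $pa+qb$ is constant on it, for coprime integers with $|p|+|q|\ge3$, and this function takes all real values on $\Omega_0$. Finally, $\Omega$ contains the points of $\Omega_0$ with $x_1>1$ and $|b|>42$.

\step{2}{The measures.}
Let $\vartheta$ be the distance from $\theta$ to $\{\pm e_1,\pm e_2\}$. Let $\mathcal U_2$ be a basis of $e_2^\perp$ made of unit vectors with $u_1>0$. Let $\mathcal U_1$ consist of a basis of $e_1^\perp$ made of unit vectors with $u_2\ne0$, together with their negatives. The variable $D$ will range over the numbers $(1+c_2)^k$, $k\ge0$, for a small constant $c_2$.

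Let $(\theta,r)\in\mathcal Z$ with $0<\vartheta\le\vartheta_0$, where $\vartheta_0$ is a small constant. After a change of sign, $\theta$ is close to $e_i$ for some $i\in\{1,2\}$. Pick $u\in\mathcal U_i$ with $|\theta\cdot u|\approx\vartheta$. The point $Du+se_i$ lies on the hyperplane when $D=(r-s\theta_i)/(\theta\cdot u)$.

Let $s$ range over the interval of radius $\frac1{20}$ about $\pm(200+\frac14)$. If $i=2$, choose the sign of $s$ to make the quotient positive. If $i=1$, take $s>0$ and choose the sign of $u$ instead. For small $c_2$, some such $s$ gives an admissible value $D\approx1/\vartheta$. The centers of the squares defining $\Omega_0$ have $x_i\in\frac14+\frac12\Z$. So the hyperplane passes within $\frac1{10}$ of the center of a nearby square, at a place where $x_1>2$ and $|b|>43$. It therefore meets $\Omega\cap(Du+B_3)$ in a set of $(d-1)$-dimensional measure $\gtrsim1$.

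By (P2) and compactness, there is $R_0\ge100$ such that every hyperplane of $\mathcal Z$ with $\vartheta\ge\vartheta_0$ meets $\Omega\cap B_{R_0}$ in measure $\gtrsim1$. Let $\lambda$ be the measure with density
\[
\one_\Omega\Big(\one_{B_{R_0}}+\sum_{u\in\mathcal U_2}\sum_{D\le R}D^{-1/2}\one_{Du+B_3}+\sum_{u\in\mathcal U_1}\sum_{D\le R'}D^{-1/2}\one_{Du+B_3}\Big).
\]
Call $\theta$ \emph{covered} unless it is within $C/R$ of $\pm e_2$ or within $C/R'$ of $\pm e_1$. We have shown that
\begin{equation}\label{eq:shield}
\hat\lambda(\theta,r)\gtrsim\vartheta^{1/2}\quad\text{for }(\theta,r)\in\mathcal Z\text{ with $\theta$ covered}.
\end{equation}
Note that $\int\vartheta^{-1/2}d\theta<\infty$. Set
\[
\mu=\lambda+|\sigma|+\kappa^-,\qquad\nu=\mu+\beta\sigma .
\]
Both are supported in $\overline\Omega$, and their common mass is $\approx1$. We omit the normalization, which affects only constants.

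\step{3}{Curves supported in $\Pi$ are long.}
Let $G=\{|\theta-e_2|\le c/R,\ |r|\le\frac1{100}\}$. For small $c$, these hyperplanes are at distance $\gtrsim1$ from $\supp\mu$. This follows from (P1) at points with $|x|\lesssim R$, and from $u_2\neq0$ for the more distant balls with $u\in\mathcal U_1$. Moreover $\iint_G|F_{\mu-\nu}|\approx\beta^2$ and $R^*\one_G\lesssim\beta$.

We claim that $w_\mu(x)\gtrsim1$ for every $x\in\Pi$ on a hyperplane of $G$. The support of $\mu$ is covered by $B_{R_0}$ and the balls $Du+B_3$.

Suppose that $|x|\ge R_1$, a large constant. At most one center $Du$ lies within $c|x|$ of $x$. The part of $\supp\mu$ in that ball has bounded diameter and is at distance $\gtrsim1$ from a hyperplane through $x$. So it projects at distance $\gtrsim1$ from $x$ for a set of directions of measure $\gtrsim1$. The directions in which some other ball projects within $1$ of $x$ have measure $\lesssim|x|^{-1}\log|x|$. For large $R_1$ this proves the claim.

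If $|x|\le R_1$, then $|x_2|\le\frac1{40}$. Take the diagonal hyperplane given by (P1). Its normal is orthogonal to no $u\in\mathcal U_1\cup\mathcal U_2$. So for directions near this normal, the balls with large $D$ project far from $x$. The rest of the support is bounded and is at distance at least $\frac1{100}$ from the hyperplane. A cap of directions of fixed size therefore gives $w_\mu(x)\gtrsim1$.

Thus $R^*\one_G\lesssim\beta w_\mu$ on $\Pi$. By Lemma \ref{lem:lower}, the length $\ell$ of any curve from $\mu$ to $\nu$ supported in $\Pi$ satisfies $\beta^4\lesssim\beta\ell^4$. That is,
\begin{equation}\label{eq:long}
\ell\gtrsim\beta^{3/4}.
\end{equation}

\step{4}{Proof of (i).}
For covered directions, Proposition \ref{prop:static}(i) and \eqref{eq:shield} give $W^2(\hat\mu^\theta,\hat\nu^\theta)\lesssim\beta^2\vartheta^{-1/2}$. The other directions have measure $\lesssim\beta$. For them $W^2\lesssim\beta$, since it suffices to move mass $O(\beta)$ a bounded distance. So $SW(\mu,\nu)\lesssim\beta$.

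The supports lie in $B_{CR}$. After rescaling to $B_1$, we have $SW\lesssim R^{-d}$, while \eqref{eq:long} gives $\lsw\gtrsim R^{-(3d+1)/4}$. Let $R\to\infty$.

\step{5}{Proof of (ii).}
Let $\kappa'=\psi_{200}-\delta_y$ and $\rho=\mu+\beta\kappa+\beta^2\kappa'$. Then
\[
\rho\ge\lambda+\beta f+\beta^2\psi_{200}.
\]
Since $|F_{\kappa'}|\lesssim k_{200}$, we have $\|\beta^2\kappa'\|_\rho^2\lesssim\beta^2$. We bound $\|\beta\sigma\|_\rho^2+\|\beta\kappa\|_\rho^2$ by splitting the directions into three sets.
\begin{itemize}
\item The covered directions contribute $\lesssim\beta^2$, by \eqref{eq:shield}.
\item The uncovered directions near $\pm e_1$ have measure $\lesssim\beta^2$. Since $\hat\rho\gtrsim\beta^2$ on $\mathcal Z$, they contribute $\lesssim\beta^2$.
\item The uncovered directions near $\pm e_2$ have measure $\lesssim\beta$. We have $\hat f\gtrsim1$ within distance $2$ of the projection of the segment $[-10e_1,y]$, and in these directions that region contains the projection of $\supp\sigma$. Together with \eqref{eq:flux}, this gives $|F_\sigma|+|F_\kappa|\lesssim\hat f$. Since $\hat\rho\ge\beta\hat f$, these directions also contribute $\lesssim\beta^2$.
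\end{itemize}
By Proposition \ref{prop:static}, $\lsw(\mu,\nu)\lesssim\beta$.

The supports of $\mu$ and $\nu$ are compact subsets of $\{x_1\ge1\}$, so they lie in a closed ball contained in $\Pi$. By \eqref{eq:long}, every curve between them supported in this ball has length $\gtrsim\beta^{-1/4}\lsw(\mu,\nu)$. Take $R$ large, and map the ball to $B_1$ by a translation and a dilation.
\end{proof}

\end{document}
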